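\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,lmodern,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\He}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title[Co-adapted Heisenberg Brownian motions in $L^p$]{A short proof that
co-adapted Heisenberg Brownian motions are not at bounded $L^p$ distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnefont and Juillet proved that two co-adapted Brownian motions on the
Heisenberg group, started above different points of the plane, do not remain at
bounded distance in $L^p$ when $p\geq 2$. We give a short proof. It consists in
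choosing, by the pigeonhole principle, one time interval on which the planar
difference of the two motions is almost constant. On this interval the relative
L\'evy area makes an almost Gaussian step. The outcome is an explicit lower bound,
which contains both the long time and the finite horizon forms of their theorem.

We then show that the same argument reaches the exponents $1<p<2$, which they left
open, and the Heisenberg groups of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$L^\infty$ and $L^p$ control}
This note is about a theorem of Bonnefont and Juillet \cite{BJ}, and we first
recall where it comes from. Let $d_\He$ be the Carnot--Carath\'eodory distance of
the Heisenberg group $\He=\R^2\times\R$ (definitions are in Section
\ref{sec:H}). By H.-Q.~Li's gradient estimate \cite{Li} and Kuwada's duality
\cite{Ku}, there is a constant $C$ with the following property. Given
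$a,a'\in\He$ and a time $t$, Brownian motions $\B$ and $\B'$ issued from $a$ and
$a'$ can be coupled so that
\[
d_\He(\B_t,\B'_t)\leq C\,d_\He(a,a')\quad\text{almost surely.}
\]
The coupling depends on $t$. On a complete Riemannian manifold of non-negative
Ricci curvature, one Markovian coupling serves for all times, with $C=1$ (see
\cite{VRS}). A remark of Kuwada \cite[Remark 4.4]{Ku} raises the question of a
coupling valid for all times on $\He$. For co-adapted couplings the answer is
negative, even if the almost sure bound is relaxed to a bound in $L^2$.

For two points $a=(b,z)$ and $a'=(b',z')$ of $\He$, we write $R_0=|b-b'|$ for the
Euclidean distance between their planar parts.

\begin{theo}[Bonnefont, Juillet]\label{thm:BJ}
Let $p\in[2,\infty]$.
\begin{enumerate}
\item[(i)] If $R_0>0$, every co-adapted coupling of Heisenberg Brownian motions
issued from $a$ and $a'$ satisfies
\[
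\limsup_{t\to\infty}\,\|d_\He(\B_t,\B'_t)\|_p=+\infty .
\]
In particular, no constant almost surely bounds $d_\He(\B_t,\B'_t)$ for all $t$.
\item[(ii)] Given $T>0$ and $C>0$, one can find $a\neq a'$ such that every
co-adapted coupling on $[0,T]$ issued from these points satisfies
\[
\sup_{t\leq T}\,\|d_\He(\B_t,\B'_t)\|_p>C\,d_\He(a,a').
\]
\end{enumerate}
\end{theo}

This statement gathers Theorems 1.2, 1.4, 1.5 and 1.7 of \cite{BJ} (numbers refer
to the arXiv version). We shall read both parts off a single inequality. Write
$\B_t'^{-1}\B_t=(D_t,Z_t)$, so that $d_\He(\B_t,\B'_t)^2$ is comparable to
$|D_t|^2+|Z_t|$.

\begin{theo}\label{thm:main}
If $R_0>0$, every co-adapted coupling on $[0,T]$ satisfies
\[
\sup_{t\leq T}\,\E\left[|D_t|^2+|Z_t|\right]\geq \frac1{10}\,R_0^{4/3}\,T^{1/3}.
\]
\end{theo}

\subsection{Comparison with the original proof}
The only earlier proof of Theorem \ref{thm:BJ} that we know is that of \cite{BJ}.
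Later work has mostly aimed at making the two motions meet; see \cite{Be,LN,ABBF},
which continue \cite{K,BGM}.

In \cite{BJ} the coupling is represented by correlation matrices, written in a
random frame that follows $D_t$. A time change and the non-integrability of a
Brownian hitting time show that, with positive probability, $|D_t|$ never drops to
$R_0/2$. This bounds from below the bracket of $Z$ on long intervals, and a second
time change turns that into an $L^1$ bound for the martingale part of $Z$, which
the drift is too small to compensate. Part (ii) is then obtained by using
dilations and going through the argument again.

Two ideas of \cite{BJ} are kept here: time is cut into intervals of equal length,
and the drift of $Z$ is controlled by the bracket of $D$. The It\^o differential
of $Z$ is also known \cite{K,BJ}. The new step is to \emph{freeze} $D$ at the
beginning $s$ of one well-chosen interval. The leading term of the increment of
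$Z$ is then exactly Gaussian given $\F_s$, and the only lower bound needed is
\[
\E|D_s|\geq|\E D_s|=R_0 .
\]
This line takes the place of the hitting time argument and of both time changes.
The correlation matrices, the moving frame and the dilations are not needed
either.

\subsection{Exponents below $2$}
The coupling by reflection is bounded in $L^p$ for $p<1$ \cite[Theorem 1.8]{BJ},
and the range $1\leq p<2$ is left open in \cite{BJ}. The obstacle pointed out
there is the lack of convexity of $z\mapsto|z|^{p/2}$. It does not affect a
Gaussian variable, and we obtain the following complement.

\begin{theo}\label{thm:p}
Let $1<p<2$ and $q=p/(p-1)$. There is $c_p>0$ such that, if $R_0>0$, every
co-adapted coupling on $[0,T]$ satisfies
\[
\sup_{t\leq T}\,\|d_\He(\B_t,\B'_t)\|_p\geq c_p\,R_0\left(T/R_0^2\right)^{1/(4q+6)} .
\]
Hence Theorem \ref{thm:BJ} holds for every $p>1$.
\end{theo}

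We do not decide the case $p=1$.

\medskip
Section \ref{sec:H} fixes the notation and records one It\^o formula. Theorems
\ref{thm:main} and \ref{thm:BJ} are proved in Section \ref{sec:proof}. Theorem
\ref{thm:p}, on which they do not depend, is proved in Section \ref{sec:p}. Higher
dimensions are treated in Section \ref{sec:gene}.

\section{Co-adapted couplings on the Heisenberg group}\label{sec:H}

\subsection{The Heisenberg group}
For $u,v\in\R^2$ put $u\wedge v=u^1v^2-u^2v^1$. The group $\He$ is $\R^2\times\R$
with the product
\[
(u,z)\cdot(v,w)=\left(u+v,\ z+w+\tfrac12\,u\wedge v\right).
\]
The only property of $d_\He$ that we use is its classical equivalence with a
homogeneous gauge: there is $c\geq1$ such that, whenever $a'^{-1}a=(u,z)$,
\begin{equation}\label{eq:dist}
c^{-1}\left(|u|^2+|z|\right)\leq d_\He(a,a')^2\leq c\left(|u|^2+|z|\right).
\end{equation}
A Heisenberg Brownian motion is a process $\B=(B,A)$, where $B$ is a standard
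planar Brownian motion with a deterministic starting point, $A_0$ is deterministic
and $dA_t=\frac12B_t\wedge dB_t$.

\subsection{Co-adapted couplings}
\begin{defi}
Two Heisenberg Brownian motions $\B=(B,A)$ and $\B'=(B',A')$ on one filtered
probability space form a \emph{co-adapted coupling} if each of them is a Markov
process, with its usual transition semigroup, with respect to the common
filtration $(\F_t)$.
\end{defi}

This is the notion of \cite{BJ}. It implies that $B$ and $B'$ are both
$(\F_t)$-Brownian motions. The coordinates of $\B'^{-1}\B$ are
\begin{equation}\label{eq:DZ}
D=B-B',\qquad Z=A-A'+\tfrac12\,D\wedge B .
\end{equation}
From \eqref{eq:DZ} we see that $\E[|D_t|^2+|Z_t|]$ is bounded on bounded time
intervals. The process $D$ is a continuous square integrable martingale with
$|D_0|=R_0$. We set $Q=\langle D^1\rangle+\langle D^2\rangle$, so that
$\E|D_t-D_s|^2=\E[Q_t-Q_s]$ for $s\leq t$.

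\subsection{The increments of the relative area}
\begin{lemme}\label{lem:ito}
Let $t=s+h$, with $s\geq0$ and $h>0$. Then
\begin{equation}\label{eq:key}
2\,D_s\wedge(B_t-B_s)=2(Z_t-Z_s)+D_s\wedge(D_t-D_s)-I-K,
\end{equation}
where
\begin{equation}\label{eq:IK}
I=\int_s^t(D_u-D_s)\wedge(dB_u+dB'_u)
\qquad\text{and}\qquad |K|\leq\sqrt{2h\,(Q_t-Q_s)} .
\end{equation}
\end{lemme}

\begin{proof}
Let $\Gamma=\langle D^1,B^2\rangle-\langle D^2,B^1\rangle$. By \eqref{eq:DZ} and
It\^o's product rule,
\begin{align*}
2\,dZ&=B\wedge dB-B'\wedge dB'+D\wedge dB-B\wedge(dB-dB')+d\Gamma\\
&=D\wedge(dB+dB')+d\Gamma .
\end{align*}
Integrate over $[s,t]$, writing $D_u=D_s+(D_u-D_s)$. Since $B+B'=2B-D$, this gives
\eqref{eq:key} with $K=\Gamma_t-\Gamma_s$. By the Kunita--Watanabe inequality
(Cauchy--Schwarz for brackets, \cite[Chapter IV, \S1]{RY}),
\[
|K|\leq\sum_{i}\sqrt h\,\left(\langle D^i\rangle_t-\langle D^i\rangle_s\right)^{1/2}
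\leq\sqrt{2h\,(Q_t-Q_s)} .\qedhere
\]
\end{proof}

\section{Unboundedness of co-adapted couplings in $L^2$}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $M=\sup_{t\leq T}\E[|D_t|^2+|Z_t|]$, so that $R_0^2\leq M<\infty$. Cut $[0,T]$
into $N=\lceil 36M/R_0^2\rceil\leq 37M/R_0^2$ intervals of length $h=T/N$. The
increments of the martingale $D$ over these intervals are orthogonal, so their
second moments add up to $\E|D_T|^2-R_0^2\leq M$. One of the intervals, say
$[s,t]$, therefore satisfies
\[
\eps:=\|D_t-D_s\|_2\leq\sqrt{M/N}\leq R_0/6 .
\]

We take $L^1$ norms in \eqref{eq:key}. Given $\F_s$, the variable
$D_s\wedge(B_t-B_s)$ is a centred Gaussian of variance $h|D_s|^2$. Since
$\E D_s=D_0$,
\[
\E|D_s\wedge(B_t-B_s)|=\sqrt{2h/\pi}\;\E|D_s|\geq\sqrt{2h/\pi}\;R_0 .
\]
For the terms on the right of \eqref{eq:key}, we have
\begin{align*}
\E|Z_t-Z_s|&\leq 2M &&\text{by the definition of $M$,}\\
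\E|D_s\wedge(D_t-D_s)|&\leq\sqrt M\,\eps\leq M &&\text{by Cauchy--Schwarz,}\\
\E|I|&\leq2\Big(\int_s^t\E|D_u-D_s|^2du\Big)^{1/2}\leq2\sqrt h\,\eps
&&\text{by It\^o's isometry,}\\
\E|K|&\leq\sqrt{2h\,\E[Q_t-Q_s]}=\sqrt{2h}\,\eps &&\text{by \eqref{eq:IK}.}
\end{align*}
Altogether,
\begin{equation}\label{eq:total}
2\sqrt{2/\pi}\;R_0\sqrt h\leq 5M+(2+\sqrt2)\,\eps\sqrt h .
\end{equation}
As $\eps\leq R_0/6$ and $2\sqrt{2/\pi}-(2+\sqrt2)/6>1$, we get $R_0\sqrt h\leq5M$.
Thus
\[
T=Nh\leq\frac{37M}{R_0^2}\cdot\frac{25M^2}{R_0^2}\leq\frac{(10M)^3}{R_0^4},
\]
which is the claim.\qed

\subsection{Proof of Theorem \ref{thm:BJ}}
The $L^p$ norms increase with $p$, so we may take $p=2$. By \eqref{eq:dist} and
Theorem \ref{thm:main}, the function $t\mapsto\E[d_\He(\B_t,\B'_t)^2]$ is
unbounded on $[0,\infty)$. It is bounded on bounded intervals, and (i) follows.

For (ii), take $a=(b,0)$ and $a'=(0,0)$ with $|b|=r>0$. By \eqref{eq:dist} and
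Theorem \ref{thm:main} again, every co-adapted coupling on $[0,T]$ satisfies
\[
\sup_{t\leq T}\frac{\E[d_\He(\B_t,\B'_t)^2]}{d_\He(a,a')^2}
\geq\frac1{10c^2}\left(\frac T{r^2}\right)^{1/3}.
\]
The right-hand side does not depend on the coupling, and it exceeds $C^2$ for
small $r$.\qed

\begin{remark}
For the synchronous coupling, $D$ is constant and \eqref{eq:key} reduces to
$Z_t-Z_0=D_0\wedge(B_t-B_0)$. The proof above says that a coupling for which $M$
is moderate must be almost synchronous on some long interval. This example also
shows that the exponent of $T$ in Theorem \ref{thm:main} cannot exceed $1/2$. We
do not claim that $1/3$ is optimal.
\end{remark}

\section{The exponents $1<p<2$}\label{sec:p}
We follow the same plan, with the $L^1$ norm replaced by the subadditive
functional $X\mapsto\E|X|^{1/2}$. It\^o's isometry is replaced by the
Burkholder--Davis--Gundy inequality \cite[Chapter IV, \S4]{RY} in the following
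form. If $X$ is a continuous martingale in $\R^m$ with $X_0=0$, then
$\E\sup_{u\leq t}|X_u|$ and $\E(\sum_i\langle X^i\rangle_t)^{1/2}$ agree up to a
factor bounded above and below by positive constants depending only on $m$. Below,
$C$ denotes constants that depend only on $p$.

\begin{proof}[Proof of Theorem \ref{thm:p}]
Put $L=\sup_{t\leq T}\|(|D_t|^2+|Z_t|)^{1/2}\|_p<\infty$ and $\lambda=L/R_0\geq1$.
Then $\|D_t\|_p\leq L$ and $\E|Z_t|^{1/2}\leq L$ on $[0,T]$. By the inequality just
recalled and Doob's inequality,
\[
\E\, Q_T^{1/2}\leq C\,\E\sup_{u\leq T}|D_u-D_0|\leq C\|D_T-D_0\|_p\leq CL .
\]
Cut $[0,T]$ into $N$ intervals of length $h=T/N$, with $N$ to be chosen. The
square roots of the $N$ increments of $Q$ have sum at most $\sqrt{NQ_T}$. So one
interval $[s,t]$ satisfies
\[
\eta:=\E(Q_t-Q_s)^{1/2}\leq CL/\sqrt N .
\]
On this interval $\E|K|\leq\sqrt{2h}\,\eta$ by \eqref{eq:IK}, and two uses of the
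Burkholder--Davis--Gundy inequality give
\[
\E|I|\leq C\,\E\Big(\int_s^t|D_u-D_s|^2du\Big)^{1/2}
\leq C\sqrt h\;\E\sup_{s\leq u\leq t}|D_u-D_s|\leq C\sqrt h\,\eta .
\]
Moreover
$\E|\frac12D_s\wedge(D_t-D_s)|^{1/2}\leq(\frac12\E|D_s|\;\E|D_t-D_s|)^{1/2}\leq L$.
Divide \eqref{eq:key} by $2$ and apply $\E|\cdot|^{1/2}$. With
$\kappa=\E|G|^{1/2}$ for a standard Gaussian variable $G$, we find a constant
$C_1=C_1(p)>0$ such that
\begin{equation}\label{eq:half}
\kappa\,h^{1/4}\,\E|D_s|^{1/2}\leq3L+C_1h^{1/4}L^{1/2}N^{-1/4}.
\end{equation}
By H\"older's inequality,
\[
R_0\leq\E|D_s|\leq\left(\E|D_s|^{1/2}\right)^{\frac{2p-2}{2p-1}}
\left(\E|D_s|^p\right)^{\frac1{2p-1}},
\]
whence $\E|D_s|^{1/2}\geq R_0^{1/2}\lambda^{-q/2}$. So \eqref{eq:half} implies
\[
h^{1/4}\left(\kappa\lambda^{-q/2}-C_1\lambda^{1/2}N^{-1/4}\right)\leq3\lambda R_0^{1/2}.
\]
Choose $N=\lceil(2C_1/\kappa)^4\lambda^{2q+2}\rceil$. The parenthesis is then at
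least $\frac\kappa2\lambda^{-q/2}$. Hence $h\leq CR_0^2\lambda^{2q+4}$ and
$T=Nh\leq CR_0^2\lambda^{4q+6}$. With \eqref{eq:dist}, this is the stated
inequality. Letting $T\to\infty$, or $R_0\to0$, as in the proof of Theorem
\ref{thm:BJ}, gives (i) and (ii) for this $p$.
\end{proof}

\section{Heisenberg groups of higher dimension}\label{sec:gene}
Theorem \ref{thm:BJ} is also established in \cite{BJ} for
$\He_n=\R^{2n}\times\R$. This group and its Brownian motion are defined by the
formulas of Section \ref{sec:H}, with
\[
u\wedge v=\sum_{i=1}^n\left(u^{2i-1}v^{2i}-u^{2i}v^{2i-1}\right).
\]
The equivalence \eqref{eq:dist} holds with $c=c(n)$. The form $\wedge$ is still
antisymmetric, and the linear form $v\mapsto u\wedge v$ still has norm $|u|$. Set
\[
Q=\sum_{i=1}^{2n}\langle D^i\rangle,\qquad
\Gamma=\sum_{i=1}^n\left(\langle D^{2i-1},B^{2i}\rangle-\langle D^{2i},B^{2i-1}\rangle\right).
\]
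The only change in Lemma \ref{lem:ito} is that the sum bounding $|K|$ has $2n$
terms, so that $|K|\leq\sqrt{2nh\,(Q_t-Q_s)}$.

Consequently $2+\sqrt2$ becomes $2+\sqrt{2n}\leq(2+\sqrt2)\sqrt n$ in
\eqref{eq:total}. Taking $N=\lceil36nM/R_0^2\rceil$ makes
$\eps\leq R_0/(6\sqrt n)$, and we obtain $R_0\sqrt h\leq5M$ as before. Therefore,
on $\He_n$,
\[
\sup_{t\leq T}\,\E\left[|D_t|^2+|Z_t|\right]\geq\frac1{10}\left(\frac{R_0^4\,T}{n}\right)^{1/3},
\]
and Theorem \ref{thm:BJ} follows as in Section \ref{sec:proof}. The proof of
Theorem \ref{thm:p} is unchanged, with constants depending on $p$ and $n$.

\end{document}
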